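\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hmargin=1.25in,top=1.5in,bottom=1.25in]{geometry}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sMbar}{\overline{\mathcal{M}}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short construction of the space of $m$-stable maps]{A short construction of the moduli space of $m$-stable genus one maps}
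\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Viscardi's theorem that $m$-stable maps from genus one curves to a projective variety form a proper Deligne-Mumford stack. The limit of a family of maps, with arbitrary generic fiber, is obtained by gluing two limits of pointed curves over an open cover of the target. The limit of a family of smooth pointed curves is obtained from a nodal model by a single contraction, so Smyth's properness theorem is reproved rather than assumed. The proof of properness works over $\Spec \ZZ$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Smyth \cite{Sm} compactified the moduli stack of pointed genus one curves by stacks $\sMbar_{1,n}(m)$ in which genus one subcurves with at most $m$ special points are traded for Gorenstein singularities, the elliptic $l$-fold points with $l \leq m$ (Definition \ref{def: elliptic}). Viscardi \cite{V} made the same trade for the contracted subcurves of a Kontsevich stable map.

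Let $C$ be a Gorenstein curve of genus one, and let $\Sigma = p_1 + \ldots + p_n$ be a sum of distinct smooth points. For a subcurve $E \subset C$, put
\[
w(E) := \deg \omega_C(\Sigma)|_E.
\]

\begin{definition}
\label{def: stable}
Let $m \geq 1$. A map $\mu: (C,\Sigma) \ra X$ is \emph{$m$-stable} if:
\begin{enumerate}
\item Every singular point of $C$ is a node or an elliptic $l$-fold point with $l \leq m$.
\item $w(E) > m$ for every connected genus one subcurve $E$ contracted by $\mu$.
\item $w(F) > 0$ for every irreducible component $F$ contracted by $\mu$.
\end{enumerate}
The pointed curve $(C,\Sigma)$ is \emph{$m$-stable} if its map to a point is.
\end{definition}

In (2), $w(E)$ counts the markings on $E$ and the points where $E$ meets the rest of $C$. Condition (3) is a numerical form of the absence of infinitesimal automorphisms.

\subsection{Statement of the main result}

\begin{theorem}
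\label{theorem: main}
Let $S$ be a Noetherian scheme, $X \subset \PP^r_S$ a closed subscheme, $m \geq 1$, and $n,d \geq 0$.
\begin{enumerate}
\item[(a)] The stack $\sMbar_{1,n}^m(X,d)$ of $n$-pointed $m$-stable maps of degree $d$ is algebraic, of finite type, and proper over $S$.
\item[(b)] If $6 \cdot d!$ is invertible on $S$, this stack is Deligne-Mumford, and condition (3) may be replaced by the condition that $(C,\Sigma,\mu)$ have no non-zero infinitesimal automorphism.
\end{enumerate}
The same holds for the open and closed substack $\sMbar_{1,n}^m(X,\beta)$ of maps of a given class $\beta$.
\end{theorem}

This contains Viscardi's theorem \cite[Theorem 3.1]{V}. He works over $\ZZ[1/6]$, but his definition \cite[Definition 2.15]{V} also requires the characteristic to be zero or greater than $d$. His stack is therefore the one in (b), with empty fibers at the remaining primes. Part (a) fills in those fibers.

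The main issue is properness. The proof in \cite{V} first reduces to a smooth generic fiber, by cutting off rational tails, appealing to Kontsevich's space, and smoothing the remaining map. It then runs Smyth's alternating sequence of blow-ups and contractions, keeping track of seven conditions, and finally stabilizes. Openness and separatedness are deduced from Smyth's results for curves. We use the following two arguments instead.

\emph{From curves to maps.} Mark the preimages of sufficiently many general hyperplanes, and take the $m$-stable limit of the pointed curve. The map extends to this limit by the pigeonhole principle, and it is $m$-stable away from the hyperplanes. Since $m$-stability is local on the target, two such limits glue to an $m$-stable one.

\emph{Curves.} On a regular nodal model, the invariant differential vanishes along a component to order equal to its distance from the minimal elliptic subcurve. This shows which contractions are Gorenstein, and gives a list of all candidate limits. Exactly one member of the list is $m$-stable, which proves existence and uniqueness together.

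No result of \cite{Sm} or \cite{V} is assumed. Besides duality, Hilbert schemes and the valuative criterion, we quote four general facts about curves of arbitrary genus: a numerical test for very ampleness, nodal and stable reduction, the existence of contractions over a complete discrete valuation ring, and the local nature of smoothability. Each is stated where it is used.

\subsection{Outline of the paper}
Section \ref{section: prelim} proves the elementary facts that we need about a single curve or map. In Section \ref{subsection: moduli} we construct the stack. Section \ref{subsection: proper} proves properness, first for curves and then for maps.

\subsection{Related work}
Several ingredients have antecedents. We are not aware of an earlier source for the gluing argument of Section \ref{subsubsection: existence}.

\medskip
\noindent (1) \emph{$m$-stable curves and maps} (Smyth \cite{Sm}, Viscardi \cite{V}).
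Section \ref{section: prelim} consists of their results, with short proofs. The equal-height criterion in the proof of Lemma \ref{lemma: list} is Smyth's condition that a semistable tail be balanced. Battistella, Carocci, and Manolache \cite[Section 2.2]{BCM} revisit Viscardi's algorithm and propose an additional blow-up step. An integral version of Smyth's spaces appears in work of Lekili and Polishchuk \cite{LP}.

\medskip
\noindent (2) \emph{Radially aligned curves} (Ranganathan, Santos-Parker, and Wise \cite{RSW}; Bozlee, Kuo, and Neff \cite{BKN}).
The picture of an $m$-stable limit as the contraction of the interior of a circle in the dual graph is due to \cite{RSW}, and is used in \cite{BKN} to classify Gorenstein compactifications. Those papers construct contractions over logarithmic bases. We need them only over a discrete valuation ring, where normality does the work. The link between differentials and Gorenstein contractions is developed much further in \cite{BB, CC, NW}.

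\medskip
\noindent (3) \emph{Auxiliary markings} (Fulton and Pandharipande \cite{FP}; de Jong \cite{dJ}; Abramovich and Oort \cite{AO}).
Marking hyperplane sections, and deducing separatedness for maps from separatedness for curves, are techniques from \cite{FP}, also used in \cite{V}. The automatic extension of the map in Lemma \ref{lemma: extension} is a relative of de Jong's three-point lemma for nodal curves. That lemma underlies the construction of Kontsevich's space over $\ZZ$ in \cite{AO}.

\subsection{Notation}
A \emph{curve} is reduced, connected, and proper over an algebraically closed field $k$, and \emph{genus} means arithmetic genus. A \emph{subcurve} is a reduced union of components. A point of the normalization $\tilde{C}$ is \emph{special} if it lies over a marked or singular point. For families, these terms refer to the geometric fibers.

The letter $R$ denotes a complete discrete valuation ring with algebraically closed residue field $k$, fraction field $K$, and uniformizer $t$. A \emph{base change} replaces $R$ by another such ring dominating it. A \emph{model} of a curve $C_K$ over $K$ is a flat proper $R$-scheme $\sC$ with generic fiber $C_K$ and \emph{reduced} special fiber, denoted $C$. Then $C$ is a curve of the same genus, $\sC$ is Cohen-Macaulay, and the local rings of $\sC$ at the generic points of $C$ are discrete valuation rings with uniformizer $t$. In particular, $\sC$ is normal if $C_K$ is smooth. Marked points of $C_K$ extend to sections of any model.

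\section{Preliminaries}
\label{section: prelim}

Section \ref{subsection: curves} describes the Gorenstein curves of genus one. Section \ref{subsection: maps} draws the consequences for Definition \ref{def: stable}.

\subsection{Genus one curves}
\label{subsection: curves}
Let $q \in C$ be a point with $l$ branches, so that $\hat{\sO}_{C,q} \subset \prod_{i=1}^l k[[x_i]]$ with finite codimension $\delta(q)$. Let $\gm$ be the maximal ideal of $\hat{\sO}_{C,q}$, and let $\gn = \prod x_i k[[x_i]]$. The \emph{genus} of $q$ is
\[
g(q) := \dim \gn/\gm = \delta(q) - l + 1.
\]
Let $\gc$ be the divisor on $\tilde{C}$ defined by the conductor. Recall that $q$ is Gorenstein if and only if $\gc$ has degree $2\delta(q)$ over $q$, and that the dualizing sheaf of a Gorenstein curve pulls back to $\omega_{\tilde{C}}(\gc)$ \cite[Chapter IV]{Se}.

\begin{definition}
\label{def: elliptic}
The point $q$ is an \emph{elliptic $l$-fold point} if, for suitable $x_i$,
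\[
\gm = \{ (f_i) \in \gn : f_1'(0) + \ldots + f_l'(0) = 0 \}.
\]
This is a cusp for $l=1$, a tacnode for $l=2$, and a union of $l$ general lines through the origin of $\bA^{l-1}$ for $l \geq 3$.
\end{definition}

\begin{lemma}
\label{lemma: local}
A Gorenstein singular point of genus zero is a node, and $\gc$ has multiplicity one on its branches. A Gorenstein point of genus one is an elliptic $l$-fold point, and $\gc$ has multiplicity two on its branches.
\end{lemma}
\begin{proof}
In genus zero the conductor is $\gn$, so the Gorenstein condition reads $l = 2(l-1)$. In genus one, the inclusion of complete local rings $\hat{\sO}_{C,q} \subset k \oplus \gn$ is not surjective, so $\gm + \gn^2 \neq \gn$. Hence $\gm \supset \gn^2$, and $\gm$ is defined in $\gn$ by an equation $\sum c_i f_i'(0) = 0$. The multiplicity of $\gc$ on the $i$th branch is two if $c_i \neq 0$ and one otherwise. As $\delta(q) = l$, all $c_i$ are non-zero, and we rescale the $x_i$.
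\end{proof}

\begin{lemma}
\label{lemma: core}
A Gorenstein curve $C$ of genus one consists of a subcurve $Z$, its \emph{minimal elliptic subcurve}, and nodal trees of $\PP^1$'s, each attached to $Z$ at one node. The curve $Z$ is smooth of genus one, or a nodal ring of one or more rational curves, or a union of $l$ rational curves whose only singularity is an elliptic $l$-fold point. Moreover:
\begin{enumerate}
\item[(a)] A non-zero section of $\omega_C$ is zero on the trees, and is non-zero at every smooth point of $C$ lying on $Z$.
\item[(b)] A subcurve $E$ has $h^1(\sO_E) = 1$ if $E \supset Z$, and $h^1(\sO_E) = 0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma$ be the bipartite graph whose vertices are the components $F$ and the singular points $q$, and whose edges are the branches. The normalization sequence gives
\[
1 = \sum g(\tilde{F}) + h^1(\Gamma) + \sum g(q).
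\]
Exactly one term is non-zero, so Lemma \ref{lemma: local} gives the description of $C$. In the three cases, a section of $\omega_Z$ is given by the invariant differential, by $(dx_i/x_i)_i$, and by $(dx_i/x_i^2)_i$, for suitable coordinates $x_i$ on the normalized components. For any subcurve $E$, the sections of $\omega_E$ are the sections of $\omega_C$ that vanish on the other components. Since $h^0(\omega_C) = 1$, we get (a), and (b) follows by duality.
\end{proof}

\subsection{$m$-stable maps}
\label{subsection: maps}
For a component $F$, and for a connected subcurve $E \supset Z$, we have
\begin{align}
w(F) &= 2g(\tilde{F}) - 2 + \deg (\gc + \Sigma)|_{\tilde{F}}, \tag{$*$} \label{eq: F} \\
w(E) &= | E \cap \ol{C \setminus E} | + | E \cap \Sigma |. \tag{$**$} \label{eq: E}
\end{align}
The number $w(Z)$ is the \emph{level} of $(C,\Sigma)$. In the presence of condition (3), it is enough to test condition (2) on $Z$. The two formulas also give the following at once.

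\begin{lemma}
\label{lemma: marking}
Let $(C,\Sigma,\mu)$ be $m$-stable, and let $\Sigma'$ be a set of unmarked smooth points with at least $m+2$ on each non-contracted component. Then $(C,\Sigma+\Sigma')$ is an $m$-stable curve. \qed
\end{lemma}

An infinitesimal automorphism of $(C,\Sigma,\mu)$ is a derivation of $\sO_C$ that vanishes at $\Sigma$ and kills the functions pulled back from $X$.

\begin{lemma}
\label{lemma: automorphisms}
Suppose that $\mu$ has degree $d$ and satisfies (1) and (2), and that $6 \cdot d! \neq 0$ in $k$. Then (3) holds if and only if there is no non-zero infinitesimal automorphism.
\end{lemma}
\begin{proof}
If $F$ is contracted and $w(F) \leq 0$, then $T_{\tilde{F}}(-\gc-\Sigma)$ has a non-zero section by \eqref{eq: F}. Extended by zero, it is a derivation with values in the conductor, hence an infinitesimal automorphism.

Conversely, assume (3), and let $\partial$ be an infinitesimal automorphism. On the branches of a singular point, write $\partial = a_i \, d/dx_i$ with $a_i \in k((x_i))$. At a node, $a_i = \partial x_i$ is a function supported on one branch, so $a_i(0) = 0$. At an elliptic point, $\partial x_i^2 = 2x_i a_i$ and $\partial x_i^3 = 3x_i^2 a_i$ are functions supported on one branch, so they are power series without linear term. Thus $a_i$ is again regular with $a_i(0) = 0$. Applying $\partial$ to $x_i - x_j$ shows in addition that $a_i'(0)$ is independent of $i$.

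On a non-contracted component $\mu$ is separable, so $\partial = 0$ there. If $C$ has an elliptic $l$-fold point, then either some component of $Z$ is not contracted, or $w(Z) > m \geq l$ and some component of $Z$ has three special points. In both cases $\partial$ is zero on that component, so all $a_i'(0)$ vanish. On any contracted component $F$, then, $\partial$ is a section of $T_{\tilde{F}}(-\gc-\Sigma)$, which has degree $-w(F) < 0$. Hence $\partial = 0$.
\end{proof}

\section{Construction of $\sMbar_{1,n}^m(X,\beta)$}

We prove everything in Theorem \ref{theorem: main} except properness in Section \ref{subsection: moduli}, and properness in Section \ref{subsection: proper}. In a flat proper family of maps to $\PP^r$, factoring through $X$ is a closed condition, and the class of a family of maps to $X$ is locally constant. We may therefore take $S = \Spec \ZZ$ and $X = \PP^r$. The case $r = d = 0$ is Smyth's stack $\sMbar_{1,n}(m)$.

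\subsection{Definition of the moduli problem}
\label{subsection: moduli}
Let $\sG$ be the stack of flat, proper, finitely presented families of Gorenstein genus one curves, with $n$ disjoint sections in the smooth locus and a degree $d$ map to $\PP^r$ satisfying (3). By \eqref{eq: F}, condition (3) says that
\[
L := \omega_C(\Sigma) \otimes \mu^* \sO(3)
\]
is ample. Thus all the conditions defining $\sG$ are open in flat proper families.

A line bundle on a curve is very ample if it has degree at least $2p_a(E)+1$ on every subcurve $E$ \cite[Theorem 1.1]{CFHR}. So $L^3$ is very ample by Lemma \ref{lemma: core}(b). Also $H^1(L^3) = 0$: multiplying a non-zero section of $\omega_C \otimes L^{-3}$ by a general section of $L^3$ would contradict Lemma \ref{lemma: core}(a). Hence $h^0(L^3) = D := 3(n+3d)$. The usual Hilbert scheme construction (see \cite[Section 2.2]{AO}) now presents $\sG$ as the quotient by $PGL_D$ of a quasi-projective scheme, which parametrizes the maps whose source is embedded in $\PP^{D-1}$ by $|L^3|$. So $\sG$ is algebraic and of finite type, with affine diagonal.

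\begin{lemma}[Deformation-openness]
\label{lemma: open}
Conditions (1) and (2) define an open substack $\sMbar_{1,n}^m(\PP^r,d) \subset \sG$.
\end{lemma}
\begin{proof}
Both conditions are constructible, since the components, singular points, and normalization of a geometric generic fiber spread out over a finite cover of a dense open set of the base. It remains to show that failure of either condition passes from the generic to the special fiber of a family $\sC$ over $R$. After a base change, the data just listed are defined over $K$.

As $m \geq 1$, condition (1) says that $\delta \leq m$ at every point. Let $\nu: \sC^\nu \ra \sC$ be the normalization. The special fiber of $\sC^\nu$ is generically reduced and has no embedded points, so it is a partial normalization of $C$. The sheaf $Q = \nu_* \sO_{\sC^\nu}/\sO_\sC$ is finite over $R$, hence the direct sum of its stalks at closed points. If $q_K$ specializes to $q$, then
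\[
\delta(q) \geq \dim_k (Q_q \otimes k) \geq \dim_K (Q_q \otimes K) \geq \delta(q_K).
\]

Now suppose that $E_K \subset C_K$ violates (2), and let $E' \subset C$ be its flat limit. It is connected and generically reduced, and $h^1(\sO_{E'}) \geq 1$ by semicontinuity. Passing to $E = E'_{\mathrm{red}}$ changes neither $h^1$ nor the degrees of line bundles. So $E$ is a contracted connected subcurve of genus one with $w(E) = w(E_K) \leq m$.
\end{proof}

Where $6 \cdot d!$ is invertible, Lemma \ref{lemma: automorphisms} shows that the diagonal of this stack is unramified. This proves Theorem \ref{theorem: main}(b).

\subsection{Valuative criterion for properness}
\label{subsection: proper}
An algebraic stack of finite type over $\ZZ$ with affine diagonal is proper if and only if, for every $R$:
\begin{itemize}
\item (Existence) Every $K$-point extends to an $R$-point after a base change.
\item (Uniqueness) Every isomorphism between the generic fibers of two $R$-points extends over $R$.
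\end{itemize}
It suffices to consider $K$-points of a fixed dense open substack; see \cite[Chapter 7]{LMB} and \cite[Tags 0CQM, 0E95]{St}. By flat descent, uniqueness may also be checked after a base change.

\subsubsection{Limits of pointed curves}
Let $(C_K,\Sigma)$ be a smooth genus one curve with $n \geq 1$ markings. We use two standard facts about models of smooth curves.
\begin{itemize}
\item (Nodal reduction \cite{dJ, L2}) After a base change, there is a regular model $\sY$ with nodal special fiber $Y$, which may be chosen to dominate any finitely many given models. If the markings are disjoint on $\sY$, it contracts to the unique Deligne-Mumford stable model.
\item (Contraction \cite[Section 6.7]{BLR}, \cite[Section 8.3.3]{L1}) Since $R$ is complete, for each non-empty set $V$ of components of $Y$ there is a unique birational morphism from $\sY$ to a normal projective $R$-scheme $\sC_V$ that contracts exactly the components not in $V$.
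\end{itemize}
The special fiber of $\sC_V$ is generically reduced, hence reduced by normality. So the $\sC_V$ are precisely the models dominated by $\sY$.

Let $Z$ be the minimal elliptic subcurve of $Y$. Collapsing $Z$ to one vertex turns the dual graph of $Y$ into a rooted tree. The \emph{height} of a component is its distance from the root. By blowing up marked points repeatedly, we arrange that the markings lie on $n$ distinct components of the same height $h \geq 1$. Call a component outside $Z$ \emph{active} if it lies on the path from the root to a marked component, and a \emph{fork} if it has at least two active children. For $1 \leq j \leq h$, let $A_j$ be the set of active components of height $j$, and let $b_j = |A_j|$. With $b_0 := 0$ and $b_{h+1} := n$, we have
\[
0 = b_0 \leq b_1 \leq \ldots \leq b_h = b_{h+1} = n.
\]
Let $\sC_0$ be the Deligne-Mumford stable model, and for $1 \leq j \leq h$ put
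\[
\sC_j := \sC_{V_j}, \qquad V_j := A_j \cup \{ \text{forks of height greater than } j \}.
\]
Call a model \emph{admissible} if its special fiber is Gorenstein, with distinct smooth markings and $w > 0$ on every component.

\begin{lemma}
\label{lemma: list}
The admissible models dominated by $\sY$ are $\sC_0, \ldots, \sC_h$. The special fiber of $\sC_j$ has level $b_{j+1}$, and for $j \geq 1$ it has an elliptic $b_j$-fold point.
\end{lemma}
\begin{proof}
Let $\sC = \sC_V$.

\medskip
\noindent \textbf{Step 1:} \textit{If the preimage of $q \in C$ in $Y$ is a curve $T$, then $g(q) = p_a(T)$.}

\medskip
The claim is local at $q$, so we may assume that only $T$ is contracted. Then $W = \ol{Y \setminus T}$ is the normalization of $C$ at $q$, and $q$ has $l = |T \cap W|$ branches. The claim follows from
\[
\chi(\sO_W) - \delta(q) = \chi(\sO_C) = \chi(\sO_Y) = \chi(\sO_W) + \chi(\sO_T) - l.
\]

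If $Z$ is not contracted to a point, it follows that all points of $C$ have genus zero. By Lemma \ref{lemma: local}, $\sC$ is then admissible exactly when it is $\sC_0$. Stabilization turns each of the $b_1$ marked trees attached to $Z$ into a tree or a marking, and deletes the other trees, so the level is $b_1$. From now on we assume that $Z$ is contracted to a point $q$, which then has genus one. All other points have genus zero.

\medskip
\noindent \textbf{Step 2:} \textit{If $C$ is Gorenstein, the components through $q$ all have the same height. Conversely, if they have the same height, then $q$ is Gorenstein.}

\medskip
Let $\theta$ be a nowhere vanishing differential on $C_K$. On any model it is a rational section of the relative dualizing sheaf. Its order $\ord_F \theta$ along a component $F$ is the same on all models in which $F$ appears. On a model with Gorenstein special fiber, this order is constant on the minimal elliptic subcurve: if $e$ is the least order along any component, apply Lemma \ref{lemma: core}(a) to the restriction of $t^{-e}\theta$.

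The leaves of the tree are $(-1)$-curves. Blowing them down successively gives a regular model with special fiber $Z$, so we can scale $\theta$ to have order zero along $Z$. Blowing up a smooth point of the special fiber creates a component on which the order is one greater, since $x = tx'$ gives $dx = t \, dx'$. Therefore
\[
\ord_F \theta = \text{height of } F.
\]
If $C$ is Gorenstein, the components through $q$ form its minimal elliptic subcurve, so their heights agree. Conversely, if these components all have height $j$, then $t^{-j}\theta$ generates $\omega_{\sC/R}$ in codimension one near $q$. This sheaf is reflexive and $\sC$ is normal, so $t^{-j}\theta$ generates it at $q$. Hence $\omega_C = \omega_{\sC/R}|_C$ is invertible at $q$.

\medskip
\noindent \textbf{Step 3:} \textit{$\sC$ is admissible if and only if $V = V_j$ for some $j \geq 1$.}

\medskip
For $F \in V$, let $u(F)$ count the special points of $\tilde{C}$ on $F$ other than the one facing the root. If $C$ is Gorenstein with distinct smooth markings, \eqref{eq: F} gives
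\[
w(F) = u(F) \ \text{ if } q \in F, \qquad w(F) = u(F) - 1 \ \text{ otherwise}.
\]
If all members of $V$ are active, then $u(F)$ is the number of active children of $F$, except at height $h$, where $u(F) = 1$.

Suppose that $\sC$ is admissible. A member of $V$ with no descendant in $V$ has $u > 0$, so it carries a marking in $C$ and is active. Hence all members of $V$ are active. No marking passes through $q$, so each path from the root to a marked component meets $V$. By Step 2, all these paths first meet $V$ at the same height $j$. Thus the components through $q$ are exactly the members of $A_j$. The other members of $V$ have $u \geq 2$, so $V \subset V_j$. If a fork of height greater than $j$ were contracted, its image would be a point other than $q$, with one branch from below, and with a further branch or marking from each of two active children. This cannot happen at an unmarked node, or at a smooth point with at most one marking. So $V = V_j$.

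Conversely, let $V = V_j$. Then $q$ is unmarked and its branches are the members of $A_j$, so it is an elliptic $b_j$-fold point by Step 2 and Lemma \ref{lemma: local}. Any other maximal connected contracted subcurve contains no fork, so its active components, if any, form a chain. Its image has one branch from below and, in addition, at most one branch or one marking, but not both. Having genus zero, it is an unmarked node or a smooth point with at most one marking. The formulas for $w$ now show that $\sC$ is admissible, of level $\sum_{F \in A_j} u(F) = b_{j+1}$.
\end{proof}

\begin{corollary}
\label{cor: curves}
The stack $\sMbar_{1,n}(m)$ is proper over $\Spec \ZZ$.
\end{corollary}
\begin{proof}
The stack is empty unless $n > m$. Applying Lemma \ref{lemma: list} to a constant $l$-pointed elliptic curve over $k[[t]]$, with $j = h = 1$, shows that the elliptic $l$-fold point is smoothable. A reduced projective curve is smoothable if its singularities are \cite[Section 29]{H}, and smooth marked points lift to any deformation. So smooth curves are dense in $\sMbar_{1,n}(m)$, and we may assume that $C_K$ is smooth.

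By Lemma \ref{lemma: list}, $\sC_j$ is $m$-stable if and only if $b_j \leq m < b_{j+1}$. This holds for exactly one $j$, so $\sY$ dominates exactly one $m$-stable model. This proves existence. It also proves uniqueness, since $\sY$ can be chosen to dominate any two given models.
\end{proof}

\subsubsection{Existence of limits of maps}
\label{subsubsection: existence}
Let $r \geq 1$, and let $(C_K,\Sigma,\mu_K)$ be any $m$-stable map to $\PP^r_K$. A \emph{model of $\mu_K$} is a model $\sC$ of $C_K$ on which $\mu_K$ extends to a morphism $\mu: \sC \ra \PP^r_R$. Let $B(\sC) \subset \PP^r_R$ be the closed set over which $\mu$ is not finite. It consists of the finitely many images of contracted components of $C_K$ and $C$.

\begin{lemma}
\label{lemma: agree}
Two models $\sC, \sD$ of $\mu_K$ are isomorphic over the complement of $B(\sC) \cup B(\sD)$, by an isomorphism that is the identity on the generic fiber.
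\end{lemma}
\begin{proof}
The sheaf $\sO_\sC$ is integrally closed in $\sO_\sC[1/t]$. Indeed, if $a/t^e$ is integral with $e > 0$, then $a$ is nilpotent modulo $t$, hence divisible by $t$. So the coherent algebra $\mu_* \sO_\sC$ is the integral closure of $\sO_{\PP^r_R}$ in the direct image of $\sO_{C_K}$, and does not depend on the model. Where $\mu$ is finite, $\sC$ is the spectrum of this algebra.
\end{proof}

\begin{lemma}
\label{lemma: extension}
Let $P \subset \PP^r(k)$ be a finite set. After a base change, $\mu_K$ has a model whose special fiber has distinct smooth markings, satisfies (1), and satisfies (2) and (3) for all subcurves contracted to points of $P$.
\end{lemma}
\begin{proof}
After a base change, the components and singular points of $C_K$ are defined over $K$. Enlarge $P$ to contain the specializations of the images of the singular points, the markings, and one closed point on each component. Choose $N = (m+2)r+1$ general hyperplanes in $\PP^r_k$, and lift them to hyperplanes $H_1, \ldots, H_N \subset \PP^r_R$. They miss $P$, and no point lies on more than $r$ of them.

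The set $\Sigma' = \mu_K^{-1}(\bigcup H_i)$ consists of finitely many smooth unmarked points, which we may assume to be $K$-rational. A non-contracted component meets every $\mu_K^{-1}(H_i)$, so it contains at least $N/r > m+2$ of these points. By Lemma \ref{lemma: marking} and Corollary \ref{cor: curves}, after a base change the pointed curve $(C_K,\Sigma+\Sigma')$ has an $m$-stable model $\sC$.

We claim that $\mu_K$ extends to $\sC$. It extends over the generic points of $C$, whose local rings are discrete valuation rings, and thus outside finitely many closed points. Let $q$ be one of these. At most $\max(m,2) \leq m+1$ components of $C$ pass through $q$, and at most one section of $\Sigma'$ does. The generic point of each maps into at most $r$ of the hyperplanes. Since $N > (m+2)r$, some $H_i$ contains none of these images. Every other point of the punctured spectrum of $\sO_{\sC,q}$ lies in $C_K \setminus \Sigma'$, and so does not map into $H_i$ either. The punctured spectrum therefore maps to $\PP^r_R \setminus H_i \cong \bA^r_R$. As $\sO_{\sC,q}$ has depth two, the coordinate functions extend over $q$. This proves the claim.

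The sections $\Sigma'$ map into $\bigcup H_i$, so they miss every subcurve contracted to a point of $P$. Forgetting them does not change $w$ on such a subcurve.
\end{proof}

We now construct the $m$-stable limit. Apply Lemma \ref{lemma: extension} with $P = \emptyset$ to get a model $\sC$. Apply it again, with $P$ the set of closed points of $B(\sC)$, to get a model $\sD$, and pull $\sC$ back to the new base. The sets $B(\sC)$ and $B(\sD)$ agree over $K$, so $B(\sD) \setminus B(\sC)$ is a finite set of closed points. Hence
\[
U := \PP^r_R \setminus B(\sC), \qquad U' := \PP^r_R \setminus \big( B(\sD) \setminus B(\sC) \big)
\]
is an open cover of $\PP^r_R$. By Lemma \ref{lemma: agree}, we can glue $\sC|_U$ to $\sD|_{U'}$ over $U \cap U'$.

The result is proper over $\PP^r_R$, since properness is local on the target, so it is a model of $\mu_K$. Its special fiber has distinct smooth markings and satisfies (1), because both pieces do. Every connected contracted subcurve of the special fiber lies over a point of $P$, and over the neighborhood $U'$ of $P$ the model is $\sD$. So (2) and (3) hold as well, and the glued model is $m$-stable.

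\subsubsection{Uniqueness of limits of maps}
Let $\sC$ and $\sD$ be $m$-stable models of $\mu_K$. By Lemma \ref{lemma: agree}, they share an open subscheme that meets every non-contracted component of either special fiber. In this open subscheme choose $m+2$ smooth unmarked points on each such component, and lift them to sections $\Sigma'$ by Hensel's lemma. By Lemmas \ref{lemma: marking} and \ref{lemma: open}, $(\sC,\Sigma+\Sigma')$ and $(\sD,\Sigma+\Sigma')$ are families of $m$-stable curves with the same generic fiber. By Corollary \ref{cor: curves}, the identity of $C_K$ extends to an isomorphism $\sC \cong \sD$. It commutes with the maps to $\PP^r$ because it does so on the schematically dense generic fiber. This completes the proof of Theorem \ref{theorem: main}. \qed

\end{document}
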